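\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\I}{\mathbb{I}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{There is no finite set of second laws for entanglement manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no finite list of entanglement measures decides which bipartite states can be asymptotically converted into which. This holds for LOCC, for PPT operations and for the class of all non-entangling operations, with or without correlated catalysts, and no regularity of the measures is assumed. The known irreversibility theorems exclude a list of length one. The obstruction lies in two-qubit systems: dephased Bell pairs form a continuum of kinds of entanglement that satisfy no reversible relation. The same estimates answer a question of Ishizaka and Plenio. Under PPT operations, the W state cannot be reversibly obtained from GHZ states and EPR pairs, and no other finite set generates the three-party pure states.
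\end{abstract}
\maketitle

\section{Introduction}
A state of two quantum systems is \emph{separable} when it is a mixture of product states, and \emph{entangled} otherwise. Local operations and classical communication (LOCC) cannot create entanglement, but they can change its form. Write $\rho\to\omega$ if $n$ copies of $\rho$ can be turned into $n-o(n)$ copies of $\omega$ with vanishing error. For pure states \cite{BBPS},
\begin{equation}\label{eqPure}
\rho\to\omega\iff S(\rho_A)\geqslant S(\omega_A),
\end{equation}
where $S$ is the von Neumann entropy. This is often called the second law of entanglement. It also governs single copies of pure states if the parties may borrow a \emph{correlated catalyst}, that is, an auxiliary system whose reduced state has to be returned unchanged \cite{KDS}.

For mixed states one function is not enough. This was shown for LOCC by Vidal and Cirac \cite{VC}, for the PPT operations of Rains \cite{Rains} by Wang and Duan \cite{WD}, and for all non-entangling operations by Lami and Regula \cite{LR}. Recent work adds strong converse versions \cite{Kondra} and, for PPT operations, correlated catalysts \cite{APS}. These theorems separate two quantities, the cost and the distillable entanglement. They leave open whether a longer list would do, that is, whether there is a criterion
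\begin{equation}\label{eqCrit}
\rho\to\omega\iff M_i(\rho)\geqslant M_i(\omega)\quad\text{for }i=1,\ldots,m.
\end{equation}
Such complete sets of measures were studied by Gour \cite{Gour} and by Datta, Ganardi, Kondra and Streltsov \cite{DGKS}. Their negative results concern single copies, and the latter authors point to catalysis as a way around them. For asymptotic PPT or non-entangling conversions, we know of no earlier result that excludes even $m=2$.

We prove below that no criterion \eqref{eqCrit} holds for all bipartite states, under any of the three classes of operations, with or without catalysts. Products of $k$ two-qubit states already require $m\geqslant k$.

A related question concerns pure states of three parties. Bennett et al.\ \cite{BPRST} asked for a finite set of states that reversibly generates all others. GHZ states and EPR pairs do not suffice under LOCC \cite{AVC}, but the proof rests on PPT entanglement, which PPT operations create for free. Ishizaka and Plenio \cite{IP} proposed that these states might suffice under PPT operations, and left the case of the W state undecided; see also \cite{PV}. We show that the W state is a counterexample and that every other finite set fails too.

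The plan of the proof comes from Skowronek \cite{Skowronek}, who excluded finite separability criteria for $3\times3$ systems. He observed that a finite criterion would force equivalences inside any large family. He then exhibited a one-parameter family whose parameter survives all permitted transformations, because it can be read off from the zeros of a block positive form. Here the parameter must also survive tensor powers, errors and catalysts. We achieve this with relative entropy distances to subnormalized sets, as in \cite{Rains}, which we define by complex interpolation. Analytic interpolation has recently been used for a different purpose, to bound PPT distillation rates; see \cite{Lami26,BP26}.

\section{Proof}
All spaces are finite-dimensional. For positive semidefinite $\alpha,\beta$ we put $D(\alpha\|\beta)=\Tr\alpha(\ln\alpha-\ln\beta)$. This quantity does not increase under channels. The partial transpose on the first party is denoted by $\Gamma$. A channel $\Lambda$ is \emph{non-entangling} if it maps separable states to separable states. It is a \emph{PPT operation} if $\Gamma\circ\Lambda\circ\Gamma$ is completely positive. Both classes contain LOCC.

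We use two norms on bipartite operators, the second of which is the greatest cross norm \cite{Rudolph}:
\begin{equation}
\|X\|_\Gamma=\|X^\Gamma\|_1,\qquad
\|X\|_\gamma=\inf\Big\{\sum_j\|A_j\|_1\|B_j\|_1:\ X=\sum_jA_j\otimes B_j\Big\}.
\end{equation}
The symbol $\|\cdot\|_\bullet$ stands for either of them, fixed throughout, and $K_\bullet(\Lambda)$ is the norm of $\Lambda$ as a map from $\|\cdot\|_\bullet$ to $\|\cdot\|_\bullet$. A $2\times2$ matrix $f$ is identified with the two-qubit operator $\sum_{j,k}f_{jk}\ket{jj}\bra{kk}$. The following facts are checked in Appendix \ref{appNorms}.

\begin{proposition}\label{propNorms}
\begin{enumerate}
\item $|\Tr X|\leqslant\|X\|_\bullet$ and $\|X\otimes Y\|_\bullet\leqslant\|X\|_\bullet\|Y\|_\bullet$. Separable states have norm $1$.
\item $\|f\|_\bullet\leqslant\sum_{j,k}|f_{jk}|$ for every $2\times2$ matrix $f$.
\item Let $\Tr_1$ be the partial trace over one qubit of each party. If $g$ is the two-qubit identity, or a $2\times2$ matrix with all $|g_{jk}|\leqslant1$, then $\|\Tr_1[(g\otimes\I)X]\|_\bullet\leqslant\|X\|_\bullet$.
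\item $K_\Gamma(\Lambda)\leqslant1$ for PPT operations, and $K_\gamma(\Lambda)\leqslant4$ for non-entangling channels.
\end{enumerate}
\end{proposition}

We can thus treat all the conversions of interest at once.

\begin{definition}\label{defConv}
Let $\alpha_i,\beta_j$ be finitely many bipartite states and let $a_i,b_j\geqslant0$ be rates. We write $\sum_ia_i[\alpha_i]\succeq\sum_jb_j[\beta_j]$ if, along a sequence $n\to\infty$, there are integers $n_i=a_in+o(n)$ and $m_j=b_jn+o(n)$, bipartite states $\tau_n$, and channels $\Lambda_n$ with $K_\bullet(\Lambda_n)\leqslant e^{o(n)}$, such that
\begin{equation}
\mu_n=\Lambda_n\Big(\bigotimes_i\alpha_i^{\otimes n_i}\otimes\tau_n\Big)
\end{equation}
is a state of the catalyst system and of $m_j$ output systems for each $j$, with these two properties. Its marginal on the catalyst is $\tau_n$. Its marginal on each single output system of type $j$ is within $\varepsilon_n$ of $\beta_j$ in trace norm, where $\varepsilon_n\to0$.
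\end{definition}

The size of the catalyst is unrestricted, and so are the correlations in $\mu_n$. By point 4) above, asymptotic conversion of $\rho$ into $\omega$ by LOCC, PPT or non-entangling operations implies $[\rho]\succeq[\omega]$ for one of the two norms. So does single-copy conversion with a correlated catalyst and arbitrarily small error, by LOCC or PPT operations. Indeed, one may apply the same catalyst to $n$ copies in turn.

Catalysts will be handled by a version of an inequality of Piani \cite{Piani}, proved in Appendix \ref{appChain}.

\begin{proposition}\label{propChain}
Let $\mu$ be a state and $\sigma\geqslant0$ an operator on $H_1\otimes H_2$, and let $T>0$ act on $H_1$. Then
\begin{equation}
D(\mu\|\sigma)\geqslant\Tr(\mu_1\ln T)+D\big(\mu_2\,\|\Tr_1[(T\otimes\I)\sigma]\big),
\end{equation}
where $\mu_1,\mu_2$ are the marginals. For trivial $H_2$ this reads
\begin{equation}\label{eqVar}
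D(\mu\|\sigma)\geqslant\Tr(\mu\ln T)-\ln\Tr(T\sigma).
\end{equation}
\end{proposition}

Our one-parameter family consists of the dephased Bell pairs
\begin{equation}
\rho_\lambda=\frac12\begin{bmatrix}1&\lambda\\ \lambda&1\end{bmatrix},\qquad 0<\lambda\leqslant1.
\end{equation}
They have eigenvalues $(1\pm\lambda)/2$ on $\Phi_\pm=(\ket{00}\pm\ket{11})/\sqrt2$, and $\rho_1$ is an EPR pair. For $\lambda<1$ the form $\I-2\rho_\lambda$ is nonnegative on product vectors and vanishes only at $\ket{00}$ and $\ket{11}$. These zeros do not depend on $\lambda$. We shall enlarge the set of product vectors slightly and recover $\lambda$ from the way the zeros react.

By a \emph{family} we mean a bounded continuous matrix-valued function on the strip $0\leqslant\operatorname{Re}z\leqslant1$ that is holomorphic inside. A family of $2\times2$ matrices $f$ is \emph{primal}, and a family $g$ is \emph{dual}, if for all real $t$
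\begin{align}
\sum_{j,k}|f_{jk}(it)|&\leqslant1,&\|f(1+it)\|_1&\leqslant1,\\
\max_{j,k}|g_{jk}(it)|&\leqslant1,&\|g(1+it)\|_\infty&\leqslant1.
\end{align}
For $0<\theta<1$, let $\mathcal B_\theta$ and $\mathcal B_\theta^*$ be the closures of the sets of values $f(\theta)$ and $g(\theta)$. They are the unit balls of two complex interpolation norms, and each of their interior points is the value of a family. By the duality theorem for the complex method (\cite{BL}, Corollary 4.5.2),
\begin{equation}\label{eqDual}
\mathcal B_\theta^*=\{T:\ |\Tr(TY)|\leqslant1\text{ for all }Y\in\mathcal B_\theta\}.
\end{equation}
Define
\begin{equation}
e_\theta(\lambda)=\min\{D(\rho_\lambda\|\sigma):\ \sigma\in\mathcal B_\theta,\ \sigma\geqslant0\}.
\end{equation}

\begin{proposition}\label{propDual}
We have $0\leqslant e_\theta\leqslant\ln2$ and $e_\theta(1)=(1-\theta)\ln2$, and $e_\theta$ is continuous on $(0,1)$. For every $\lambda\in(0,1]$ there is $T\in\mathcal B_\theta^*$, $T\geqslant0$, commuting with $\rho_\lambda$, such that $\Tr(\rho_\lambda\ln T)=e_\theta(\lambda)$.
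\end{proposition}
\begin{proof}
The constant family $\operatorname{diag}(\frac12,\frac12)$ is primal, which gives the upper bound. The constant family $\operatorname{diag}(1,1)$ is dual, so $\Tr\sigma\leqslant1$, which gives the lower bound. The function $e_\theta(\lambda)+S(\rho_\lambda)$ is an infimum of affine functions of $\lambda\in(0,1)$. It is therefore concave and continuous there.

The family $2^{z-1}\rho_1$ is primal and $2^{1-z}\rho_1$ is dual. Since $D(\rho_1\|\sigma)\geqslant-\ln\Tr(\rho_1\sigma)$, this settles the case $\lambda=1$, with $T=2^{1-\theta}\rho_1$.

Let $\lambda<1$, and let $J$ be the $2\times2$ matrix that swaps the basis vectors. The ball $\mathcal B_\theta$ is invariant under $Y\mapsto JYJ$. It is also invariant under adjoints, as one sees by replacing $f(z)$ with $f(\bar z)^*$. By convexity there is a minimizer $\sigma$ commuting with $J$, and hence with $\rho_\lambda$. It is an invertible $2\times2$ matrix because $\rho_\lambda$ is. Put $T=\rho_\lambda\sigma^{-1}$, so that $\Tr(\rho_\lambda\ln T)=e_\theta(\lambda)$.

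Suppose $Y\in\mathcal B_\theta$ is Hermitian and commutes with $J$. Then $\sigma+s(Y-\sigma)$ competes in the minimum for small $s>0$. Differentiation at $s=0$ gives $\Tr(TY)\leqslant\Tr(T\sigma)=1$. A general $Y\in\mathcal B_\theta$ is reduced to this case by multiplying it by a phase, taking the Hermitian part and averaging with its conjugate by $J$. Thus $T\in\mathcal B_\theta^*$ by \eqref{eqDual}.
\end{proof}

Each value of $\theta$ now provides a law that conversions must obey.

\begin{proposition}\label{propMono}
If $\sum_ia_i[\rho_{\lambda_i}]\succeq\sum_ib_i[\rho_{\lambda_i}]$, then for every $\theta\in(0,1)$
\begin{equation}
\sum_ia_ie_\theta(\lambda_i)\geqslant\sum_ib_ie_\theta(\lambda_i).
\end{equation}
\end{proposition}
\begin{proof}
Fix $\eta>0$ and write $e_i=e_\theta(\lambda_i)$. Let $\sigma_i$ be a minimizer and let $T_i$ be given by Proposition \ref{propDual}. Choose a primal $f_i$ and a dual $g_i$ whose values at $\theta$ are $\sigma_i/(1+\eta)$ and $T_i/(1+\eta)$. Put $\hat g_i=(g_i+\eta\I)/(1+\eta)$, where $\I$ is the two-qubit identity. Then $\hat g_i(\theta)>0$ and
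\begin{equation}\label{eqSlack}
D(\rho_{\lambda_i}\|f_i(\theta))\leqslant e_i+\eta,\qquad
\Tr(\rho_{\lambda_i}\ln\hat g_i(\theta))\geqslant e_i-2\eta.
\end{equation}

Fix $n$, drop it from the notation of Definition \ref{defConv}, and set
\begin{equation}
F=\bigotimes_if_i^{\otimes n_i},\qquad G=\bigotimes_i\hat g_i^{\otimes m_i},\qquad K=\max\{1,K_\bullet(\Lambda)\}.
\end{equation}
Call a family $h$ of operators on the catalyst \emph{admissible} if $\|h(it)\|_\bullet\leqslant1$, $\|h(1+it)\|_1\leqslant1$ and $h(\theta)\geqslant0$. Let $R$ be the infimum of $D(\tau\|h(\theta))$ over such families. The constant maximally mixed state is admissible, and $\Tr h(\theta)\leqslant1$ by the three lines theorem. Hence $0\leqslant R<\infty$.

For an admissible $h$, define
\begin{equation}
\tilde h(z)=K^{z-1}\Tr_{\rm out}\big[(G(z)\otimes\I)\,\Lambda(F(z)\otimes h(z))\big],
\end{equation}
where the trace is over the output systems. This family is again admissible. On $\operatorname{Re}z=0$, points 1) and 2) of Proposition \ref{propNorms} give $\|F\otimes h\|_\bullet\leqslant1$. The channel contributes a factor of at most $K$, which the prefactor cancels. Point 3), applied to one output pair after another, shows that the contraction with $G$ does not increase the norm. On $\operatorname{Re}z=1$ we use $\|G\|_\infty\leqslant1$ and the fact that channels contract the trace norm of all operators. Finally $\tilde h(\theta)\geqslant0$, because $F(\theta)$, $G(\theta)$ and $h(\theta)$ are positive.

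By \eqref{eqSlack}, monotonicity of $D$ and Proposition \ref{propChain},
\begin{align}
\sum_in_i(e_i+\eta)+D(\tau\|h(\theta))
&\geqslant D\big(\mu\,\|\,\Lambda(F(\theta)\otimes h(\theta))\big)\nonumber\\
&\geqslant\Tr(\mu_{\rm out}\ln G(\theta))+D\big(\tau\,\|\,K^{1-\theta}\tilde h(\theta)\big)\nonumber\\
&\geqslant\Tr(\mu_{\rm out}\ln G(\theta))+R-\ln K.
\end{align}
After taking the infimum over $h$, the term $R$ cancels. The operator $\ln G(\theta)$ is a sum of terms that each act on one output pair. Therefore
\begin{equation}
\sum_in_i(e_i+\eta)\geqslant\sum_im_i\big(e_i-2\eta-\varepsilon_n\|\ln\hat g_i(\theta)\|_\infty\big)-\ln K.
\end{equation}
Divide by $n$, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

We next show that these laws remember $\lambda$. Put
\begin{equation}
\Delta_\theta(\lambda)=\ln2-S(\rho_\lambda)-e_\theta(\lambda),
\end{equation}
so that $\Delta_\theta(1)=\theta\ln2$.

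\begin{proposition}\label{propAsymp}
Let $0<\lambda<\nu<1$. For all sufficiently small $\theta$,
\begin{equation}
\tfrac12\theta\lambda^{2/\theta}\leqslant\Delta_\theta(\lambda)\leqslant2\theta\nu^{2/\theta}.
\end{equation}
\end{proposition}
\begin{proof}
For the upper bound, let $L=\theta^{-1}\ln(1/\nu)$ and
\begin{equation}\label{eqG}
\kappa(z)=\lambda\frac{\sinh((1-z)L)}{\sinh((1-\theta)L)},\qquad
g(z)=\exp(-2z\nu^{2/\theta})\begin{bmatrix}1&\kappa(z)\\ \kappa(z)&1\end{bmatrix}.
\end{equation}
The ratio $\sinh((1-\theta)L)/\cosh L$ tends to $\nu>\lambda$ as $\theta\to0$. For small $\theta$ we thus have $|\kappa(z)|\leqslant|\sinh((1-z)L)|/\cosh L$.

On $\operatorname{Re}z=0$ this gives $|\kappa|\leqslant1$, since $|\sinh((1-it)L)|^2=\sinh^2L+\sin^2(tL)$. On $\operatorname{Re}z=1$ the number $\kappa$ is purely imaginary and $|\kappa|\leqslant2\nu^{1/\theta}$. The matrix in brackets then has norm $\sqrt{1+|\kappa|^2}\leqslant\exp(2\nu^{2/\theta})$. So $g$ is dual, and
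\begin{equation}\label{eqGtheta}
g(\theta)=2\exp(-2\theta\nu^{2/\theta})\,\rho_\lambda.
\end{equation}
By \eqref{eqVar} and \eqref{eqDual}, $e_\theta(\lambda)\geqslant\Tr(\rho_\lambda\ln g(\theta))$, which is the upper bound on $\Delta_\theta$.

For the lower bound, let $w=\lambda^{2/\theta}$ and
\begin{gather}
p(z)=\Big(\frac1{1+w}\Big)^{1-z/2},\qquad q(z)=\Big(\frac w{1+w}\Big)^{1-z/2},\nonumber\\
v_+=p\ket{00}+q\ket{11},\qquad v_-=q\ket{00}+p\ket{11}.\label{eqV}
\end{gather}
These vectors are the displaced zeros. We have $|p|+|q|=1$ on $\operatorname{Re}z=0$ and $|p|^2+|q|^2=1$ on $\operatorname{Re}z=1$. Hence $f=\frac12(v_+v_+^t+v_-v_-^t)$ is primal.

From now on let $p,q$ denote the values at $\theta$, and put $u=q/p=w/\lambda$. The eigenvalues of $f(\theta)$ on $\Phi_\pm$ are $(p\pm q)^2/2$. Concavity of the logarithm gives $-\Tr(\rho_\lambda\ln f(\theta))\leqslant\ln N$, where
\begin{equation}\label{eqN}
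N=\frac{1+\lambda}{(p+q)^2}+\frac{1-\lambda}{(p-q)^2}
=2(1+w)^{2-\theta}\,\frac{1-2w+u^2}{(1-u^2)^2}.
\end{equation}
For small $\theta$ we have $u^2\leqslant\frac12$ and $5u^2\leqslant\frac12\theta w$. Consequently
\begin{equation}\label{eqNbound}
\ln N\leqslant\ln2+(2-\theta)w-2w+5u^2\leqslant\ln2-\tfrac12\theta w.
\end{equation}
Since $e_\theta(\lambda)+S(\rho_\lambda)\leqslant\ln N$, the lower bound follows.
\end{proof}

\begin{proposition}\label{propIndep}
Let $\lambda_1,\ldots,\lambda_r\in(0,1]$ be distinct. If $\sum_ic_ie_{1/l}(\lambda_i)=0$ for all integers $l\geqslant2$, then all $c_i$ vanish.
\end{proposition}
\begin{proof}
Letting $l\to\infty$ gives $\sum_ic_i(\ln2-S(\rho_{\lambda_i}))=0$. Hence $\sum_ic_i\Delta_{1/l}(\lambda_i)=0$ for all $l$. By Proposition \ref{propAsymp}, $\Delta_\theta(\lambda)/\Delta_\theta(\lambda')\to0$ as $\theta\to0$ whenever $\lambda<\lambda'\leqslant1$. The term with the largest $\lambda_i$ among those with $c_i\neq0$ would therefore dominate the sum, which is impossible.
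\end{proof}

It remains to turn this independence into a lower bound on the number of measures. The measures may be nonadditive and discontinuous, so we use a topological form of the pigeonhole principle. Let
\begin{equation}
\Omega_k=\{x\in\mathbb R^k:\ 0<x_1<\cdots<x_k<1\},\qquad\rho_x=\rho_{x_1}\otimes\cdots\otimes\rho_{x_k}.
\end{equation}

\begin{proposition}\label{propCount}
Let $k\geqslant2$, and let $\to$ be a relation on the states $\rho_x$, $x\in\Omega_k$. Suppose that $\rho_x\to\rho_y$ holds whenever $x\geqslant y$ coordinatewise, and that it always implies $[\rho_x]\succeq[\rho_y]$. If real functions $M_1,\ldots,M_m$ satisfy \eqref{eqCrit} on these states, then $m\geqslant k$.
\end{proposition}
\begin{proof}
Put $E_l(x)=\sum_je_{1/l}(x_j)$ and $E=\sum_{l\geqslant2}2^{-l}E_l$. These functions are continuous by Proposition \ref{propDual}. By Proposition \ref{propMono}, $\rho_x\to\rho_y$ implies $E_l(x)\geqslant E_l(y)$ for all $l$. By Proposition \ref{propIndep}, the $E_l$ separate the points of $\Omega_k$. In particular, $E$ is strictly increasing in the direction $\mathbf1=(1,\ldots,1)$.

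Fix $x^0\in\Omega_k$. Let $\Sigma$ be a small sphere about the origin in the hyperplane $\mathbf1^\perp$; it has dimension $k-2$. For each $v\in\Sigma$, the intermediate value theorem gives a unique point $x(v)=x^0+v+t(v)\mathbf1$ with $E(x(v))=E(x^0)$. Uniqueness makes $x(v)$ continuous in $v$.

Fix $v$. The points $x(v)$ and $x(-v)$ are distinct and have the same value of $E$. Hence $E_l(x(v))<E_l(x(-v))$ for some $l$. For small $\eta>0$ the same inequality holds for $x'=x(v)+\eta\mathbf1$ and $x''=x(-v)-\eta\mathbf1$. Thus $\rho_{x'}\not\to\rho_{x''}$, and \eqref{eqCrit} provides an $i$ with $M_i(\rho_{x'})<M_i(\rho_{x''})$.

For $v'$ near $v$ we have $x(v')\leqslant x'$ and $x(-v')\geqslant x''$ coordinatewise. By \eqref{eqCrit}, $M_i(\rho_x)$ is coordinatewise nondecreasing. So $v$ lies in the interior of
\begin{equation}
\Sigma_i=\{v'\in\Sigma:\ M_i(\rho_{x(v')})<M_i(\rho_{x(-v')})\}.
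\end{equation}
The interiors of $\Sigma_1,\ldots,\Sigma_m$ therefore cover $\Sigma$, and none contains an antipodal pair. The Lusternik--Schnirelmann theorem (\cite{Matousek}, Theorem 2.1.1) says that in every cover of a $d$-dimensional sphere by $d+1$ open sets, one of the sets contains such a pair. Hence $m\geqslant k$.
\end{proof}

If $x\geqslant y$, one party can turn $\rho_x$ into $\rho_y$ by random phase flips. In view of the comments after Definition \ref{defConv}, Proposition \ref{propCount} yields our main result.

\begin{theorem}\label{thmMain}
Let $\to$ be asymptotic convertibility under LOCC, PPT or non-entangling operations, with or without correlated catalysts. Alternatively, let it be single-copy convertibility with a correlated catalyst under LOCC or PPT operations. Any criterion \eqref{eqCrit} that is valid on $\mathbb C^{2^k}\otimes\mathbb C^{2^k}$ has $m\geqslant k$. In particular, no finite set of functions is complete for bipartite states.
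\end{theorem}

For two-qubit states the obstruction takes the following form.

\begin{theorem}\label{thmIndep}
Let the $\lambda_i\in(0,1]$ be distinct. If $\sum_ia_i[\rho_{\lambda_i}]$ and $\sum_ib_i[\rho_{\lambda_i}]$ are related by $\succeq$ in both directions, then $a_i=b_i$ for all $i$. Moreover, for $0<\lambda<1$, the cost of $\rho_\lambda$ in EPR pairs under $\succeq$ strictly exceeds its distillable entanglement under $\succeq$.
\end{theorem}
\begin{proof}
The first claim combines Propositions \ref{propMono} and \ref{propIndep}. For the second, put $c=\ln2-S(\rho_\lambda)>0$. If $[\rho_\lambda]\succeq r[\rho_1]$, then $\theta\to0$ gives $r\ln2\leqslant c$. If $r[\rho_1]\succeq[\rho_\lambda]$, then $r\ln2\geqslant(c-\Delta_\theta(\lambda))/(1-\theta)$. This exceeds $c$ for small $\theta$, because $\Delta_\theta(\lambda)=o(\theta)$.
\end{proof}

Under plain LOCC, the last assertion is due to Vidal, D\"ur and Cirac \cite{VDC}. The families \eqref{eqG} and \eqref{eqV} also apply to the purifications of $\rho_\lambda$. This leads to the next result, whose definitions and proof are in Appendix \ref{appThree}.

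\begin{theorem}\label{thmThree}
Under asymptotically reversible three-party PPT operations,
\begin{enumerate}
\item the W state is not equivalent to any combination of GHZ states and EPR pairs;
\item no finite set of pure states generates all pure states of three qubits.
\end{enumerate}
\end{theorem}

\section{Conclusion}
The failure of the second law \eqref{eqPure} for mixed states cannot be repaired by adding finitely many further laws. Allowing every non-entangling channel does not help, and neither do catalysts or correlated errors. The amount of phase noise in a Bell pair survives all reversible manipulation, and it can be recovered as $\lambda=\lim_{\theta\to0}\Delta_\theta(\lambda)^{\theta/2}$.

\begin{remark}
Some restriction on the operations is necessary. If they may create entanglement of vanishing generalized robustness, then one measure is complete \cite{BrandaoPlenio,HY,LamiStein}. By Theorem \ref{thmIndep}, such reversible protocols for $\rho_\lambda$ must expand both of our norms by an exponential factor.
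\end{remark}

\begin{remark}
Our lower bound on $m$ grows with the dimension. We have not shown that infinitely many measures are needed for unit-rate conversions in one fixed dimension. We also do not know whether the inequalities of Proposition \ref{propMono} are sufficient for a conversion.
\end{remark}

\appendix

\section{Properties of the two norms}\label{appNorms}
The unit ball of $\|\cdot\|_\gamma$ is the convex hull of the operators
\begin{equation}\label{eqAtom}
\ket a\bra{a'}\otimes\ket b\bra{b'}
\end{equation}
with unit vectors $a,a',b,b'$. Hence $|\Tr X|\leqslant\|X\|_\Gamma\leqslant\|X\|_\gamma$. Points 1) and 2) of Proposition \ref{propNorms} follow from this and from the multiplicativity of the trace norm.

Point 3) holds for the identity because partial traces contract the trace norm. For the other case it suffices to show that
\begin{equation}
\sum_{j,k}\big\|\bra{jj}X\ket{kk}\big\|_\bullet\leqslant\|X\|_\bullet,
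\end{equation}
where the bra and the ket act on the chosen pair of qubits.

For $\|\cdot\|_\gamma$, take $X$ of the form \eqref{eqAtom} and write $a=\sum_j\ket j\otimes a_j$, and likewise for the other vectors. The left side is at most $(\sum_j\|a_j\|\|b_j\|)(\sum_k\|a'_k\|\|b'_k\|)$, which is at most $1$ by the Cauchy--Schwarz inequality.

For $\|\cdot\|_\Gamma$, note that $(\bra{jj}X\ket{kk})^\Gamma=\bra{kj}X^\Gamma\ket{jk}$. These blocks of $X^\Gamma$ lie in distinct block rows and distinct block columns. Permuting the columns and pinching shows that their trace norms add up to at most $\|X^\Gamma\|_1$.

As for point 4), if $\Lambda$ is a PPT operation then $\Gamma\circ\Lambda\circ\Gamma$ is a channel, so it contracts the trace norm. Next, split $\ket a\bra{a'}$ into its Hermitian and anti-Hermitian parts. This writes it as a linear combination of states whose coefficients have moduli summing to at most $2$. Thus \eqref{eqAtom} is a combination of product states with moduli summing to at most $4$. A non-entangling channel maps each of these to a state of norm $1$.

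\section{A chain inequality for the relative entropy}\label{appChain}
Write $T=\sum_sT_s\ket s\bra s$ in an orthonormal basis. Put $\mu^s=\bra s\mu\ket s$ and $\sigma^s=\bra s\sigma\ket s$, which are operators on $H_2$. Measuring $H_1$ in this basis gives
\begin{equation}
D(\mu\|\sigma)\geqslant\sum_sD(\mu^s\|\sigma^s)=\Tr(\mu_1\ln T)+\sum_sD(\mu^s\|T_s\sigma^s).
\end{equation}
Discarding the outcome shows that the last sum is at least $D(\sum_s\mu^s\|\sum_sT_s\sigma^s)$. This is Proposition \ref{propChain}.

\section{Pure states of three parties}\label{appThree}
A channel between systems shared by $A,B,C$ is a \emph{PPT operation} if it remains completely positive after conjugation by the partial transpose of any one party. As before, $\Gamma$ refers to $A$, and we write $\Gamma_C$ for the transpose on $C$.

For pure states $\phi_i,\chi_j$ we write $\sum_ia_i[\phi_i]\leadsto\sum_jb_j[\chi_j]$ if, for every $\delta>0$ and all large $n$, some PPT operation takes $\bigotimes_i\phi_i^{\otimes\lfloor(1+\delta)a_in\rfloor}$ to within $\delta$ of $\bigotimes_j\chi_j^{\otimes\lfloor b_jn\rfloor}$ in trace norm. Two sums are \emph{equivalent} if this holds in both directions. PPT operations are closed under composition and tensor products. Equivalence is therefore transitive and compatible with nonnegative linear combinations. A set \emph{generates} $\phi$ if $[\phi]$ is equivalent to a nonnegative combination of its elements.

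Fix $\theta\in(0,1)$. Call $U$ an \emph{upper value} of $\phi$ if there is a family $f$ of operators on $ABC$ with
\begin{equation}
\|f(it)^\Gamma\|_1\leqslant1,\quad\|f(1+it)\|_1\leqslant1,\quad f(\theta)\geqslant0,\quad f(\theta)^{\Gamma_C}\geqslant0,
\end{equation}
and $D(\phi\|f(\theta))\leqslant U$. Call $V$ a \emph{lower value} of $\phi$ if there is a family $g$ of operators on $AB$ with
\begin{equation}
\|g(it)^\Gamma\|_\infty\leqslant1,\quad\|g(1+it)\|_\infty\leqslant1,\quad g(\theta)\geqslant e^V\phi_{AB}.
\end{equation}

\begin{lemma}\label{lemThree}
If $\sum_ia_i[\phi_i]\leadsto\sum_jb_j[\chi_j]$, then $\sum_ia_iU_i\geqslant\sum_jb_jV_j$ for all upper values $U_i$ of $\phi_i$ and lower values $V_j$ of $\chi_j$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the operation for given $\delta$ and $n$, and let $\mu$ be its output. Let $F$ be the tensor product of the families $f_i$ over the input copies. Let $G$ be the tensor product of $\hat g_j=(g_j+\eta\I)/(1+\eta)$ over the output copies. Put $\sigma=\Lambda(F(\theta))$.

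The function $\Tr[(G(z)\otimes\I_C)\Lambda(F(z))]$ has modulus at most $1$ on both boundary lines, since $\Lambda$ and $\Gamma\circ\Lambda\circ\Gamma$ are channels. Hence $\Tr(G(\theta)\sigma_{AB})\leqslant1$.

Also $\sigma^{\Gamma_C}\geqslant0$, so the reduction criterion \cite{HH} gives $\sigma\leqslant\sigma_{AB}\otimes\I_C$. Following Plenio and Vedral \cite{PlenioVedral}, we use the operator monotonicity of the logarithm. Together with \eqref{eqVar}, it gives
\begin{align}
\sum_i\lfloor(1+\delta)a_in\rfloor U_i\geqslant D(\mu\|\sigma)
&\geqslant S(\mu_{AB})-S(\mu)+D(\mu_{AB}\|\sigma_{AB})\nonumber\\
&\geqslant S(\mu_{AB})-S(\mu)+\Tr(\mu_{AB}\ln G(\theta)).
\end{align}
For fixed $\eta$, Fannes' inequality shows that replacing $\mu$ by the pure target changes the last line by $O(\delta n+1)$. At the target, each copy of $\chi_j$ contributes
\begin{equation}
S(\chi_{j,AB})+\Tr(\chi_{j,AB}\ln\hat g_j(\theta))\geqslant V_j-\eta,
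\end{equation}
again by operator monotonicity. Divide by $n$, and let $n\to\infty$, $\delta\to0$ and $\eta\to0$ in this order.
\end{proof}

\begin{proof}[Proof of point 1) of Theorem \ref{thmThree}]
For the GHZ state and for the EPR pairs on $AC$ and $BC$, the number $\ln2$ is both an upper and a lower value. To see this, take constant families, with $f$ the state dephased in the standard basis and $g=2\phi_{AB}$. For the EPR pair on $AB$, the families $2^{z-1}\rho_1$ and $2^{1-z}\rho_1$ show the same for $(1-\theta)\ln2$.

Let $\ket W=(\ket{001}+\ket{010}+\ket{100})/\sqrt3$. Average the projector onto $(\sqrt{2/3}\,\ket0+e^{i\varphi}\sqrt{1/3}\,\ket1)^{\otimes3}$ over $\varphi$. The result is fully separable and has $\ket W$ as an eigenvector with eigenvalue $4/9$. So $\ln(9/4)$ is an upper value of $W$.

For a lower value, put
\begin{equation}
\xi=\frac{\ket{00}-2\ket{11}}{\sqrt5},\qquad c(z)=\Big(\frac12+\frac{3z}{10\theta}\Big)^{-1},\qquad X(z)=\I-c(z)(\ket\xi\bra\xi)^\Gamma.
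\end{equation}
On $\operatorname{Re}z=0$ we have $|1-c|=1$, so $\|X^\Gamma\|_\infty=1$. On $\operatorname{Re}z=1$ we have $\|X\|_\infty\leqslant1+10\theta/3$. Let $P_\pm$ project onto $(\ket{01}\pm\ket{10})/\sqrt2$. Since $c(\theta)=5/4$,
\begin{equation}
X(\theta)=\tfrac34\ket{00}\bra{00}+\tfrac32P_++\tfrac12P_-\geqslant\tfrac94W_{AB}.
\end{equation}
The family $\exp(-10\theta z/3)X(z)$ thus yields the lower value $\ln(9/4)-10\theta^2/3$.

Suppose that $[W]$ is equivalent to a combination of GHZ states and EPR pairs. Let $s$ be the sum of the four rates and $r$ the rate of the pair on $AB$. Lemma \ref{lemThree}, used in both directions, gives for all $\theta$
\begin{equation}
\ln\tfrac94\geqslant(s-\theta r)\ln2\geqslant\ln\tfrac94-\tfrac{10}3\theta^2.
\end{equation}
Letting $\theta\to0$ gives first $s\ln2=\ln(9/4)$ and then $r=0$. By symmetry the other two EPR rates vanish as well. Then W would be reversibly convertible into GHZ states alone, which Ishizaka and Plenio \cite{IP} proved impossible under PPT operations at any rate.
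\end{proof}

\begin{proof}[Proof of point 2) of Theorem \ref{thmThree}]
For $0<\lambda<\nu<1$, consider the purification
\begin{equation}
\psi_\lambda=\sqrt{\tfrac{1+\lambda}2}\,\Phi_+\otimes\ket0+\sqrt{\tfrac{1-\lambda}2}\,\Phi_-\otimes\ket1
\end{equation}
of $\rho_\lambda$, and let $\theta$ be small. A $2\times2$ matrix $g$ has $\|g^\Gamma\|_\infty=\max_{j,k}|g_{jk}|$. By \eqref{eqG} and \eqref{eqGtheta}, $\ln2-2\theta\nu^{2/\theta}$ is therefore a lower value of $\psi_\lambda$.

With the numbers $p,q,N$ of \eqref{eqN} and the families $v_\pm$ of \eqref{eqV}, define unit vectors $\zeta_\pm$ and a family $f$ by
\begin{equation}
\zeta_\pm=\frac1{\sqrt N}\Big(\frac{\sqrt{1+\lambda}}{p+q}\ket0\pm\frac{\sqrt{1-\lambda}}{p-q}\ket1\Big),\qquad
f(z)=\frac12\sum_\pm v_\pm(z)v_\pm(z)^t\otimes\ket{\zeta_\pm}\bra{\zeta_\pm}.
\end{equation}
The boundary conditions hold as before, and $f(\theta)$ is separable across $AB|C$. We have $v_\pm(\theta)=((p+q)\Phi_+\pm(p-q)\Phi_-)/\sqrt2$, and hence
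\begin{equation}
v_\pm(\theta)\otimes\zeta_\pm=N^{-1/2}\psi_\lambda\pm\psi',
\end{equation}
where $\psi'$ lies in the span of $\Phi_+\otimes\ket1$ and $\Phi_-\otimes\ket0$. So $\psi_\lambda$ is an eigenvector of $f(\theta)$ with eigenvalue $1/N$. By \eqref{eqNbound}, $\ln2-\frac12\theta\lambda^{2/\theta}$ is an upper value.

Suppose that $r$ states generate every $\psi_\lambda$. Take $r+1$ distinct parameters $\lambda_i$. Their vectors of rates in $\mathbb R^r$ are linearly dependent. Separating the positive and negative coefficients gives an equivalence between $\sum_ia_i[\psi_{\lambda_i}]$ and $\sum_ib_i[\psi_{\lambda_i}]$, where $a,b\geqslant0$ have disjoint supports and are not both zero.

Lemma \ref{lemThree} in both directions, with $\theta\to0$, gives $\sum_ia_i=\sum_ib_i$. We may assume that the largest parameter that occurs is $\lambda_1$, with $a_1>0$. Choose $\nu<\lambda_1$ above every $\lambda_i$ with $b_i>0$. The lemma now gives
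\begin{equation}
\tfrac12a_1\theta\lambda_1^{2/\theta}\leqslant2\theta\nu^{2/\theta}\sum_ib_i
\end{equation}
for all small $\theta$, which is false.
\end{proof}

\end{document}
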